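\documentclass{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Limit varieties satisfying $xsxt\approx xsxtx$]{Limit varieties of monoids satisfying $xsxt\approx xsxtx$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev, Li and Zhang showed that exactly two limit varieties of monoids satisfy the identity $xsxt\approx xsxtx$, and they described the hereditarily finitely based varieties that satisfy it. We give a short, self-contained proof of their theorem. The identities needed to define a subvariety are reduced to seven shapes. Within each shape, two numerical parameters give a sufficient condition for one identity to imply another, so Dickson's lemma yields a finite basis.
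\end{abstract}

\keywords{Monoid, variety, finite basis problem, limit variety, Dickson's lemma.}
\subjclass[2010]{20M07}
\maketitle

\section{Introduction}

A variety is \textit{finitely based} (FB) if finitely many identities define it, and \textit{non-finitely based} (NFB) if not. It is \textit{hereditarily finitely based} (HFB) if each of its subvarieties is FB. The minimal NFB varieties are called \textit{limit varieties}. They are the obstructions to being HFB, since Zorn's lemma places one inside every NFB variety.

The study of limit varieties of aperiodic monoids began with two examples of Jackson~\cite{Jackson}; Gusev and Sapir~\cite{GS25} give a recent account of the subject. Their earlier work~\cite{GS22} singled out
$$
\mathbf P=\var\{xsxt\approx xsxtx\}
$$
as one of the varieties in which further examples had to be sought. Gusev, Li and Zhang \cite[Theorem~5.11]{GLZ} settled this case. They proved that $\mathbf P$ has exactly two limit subvarieties $\mathbf J_1$ and $\mathbf J_2$, and that a subvariety of $\mathbf P$ is HFB precisely when it lies in one of two explicit varieties $\mathbf O_1$ and $\mathbf O_2$. It follows that every monoid of order at most five generates an HFB variety~\cite{GLZ}. Results from the same paper enter Gusev's classification of Cross varieties of aperiodic monoids~\cite{Gusev}.

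Most of the proof in~\cite{GLZ} goes into showing that $\mathbf O_1$ and $\mathbf O_2$ are HFB. It works with eleven infinite series of identities, and it relies on the $k$-decompositions of Gusev and Vernikov and on their description of the subvarieties of $\mathbf P\{x^2y^2\approx y^2x^2\}$ \cite[Proposition~6.1]{GV}.

The present article proves the whole theorem (Theorem~\ref{T: main}) without these tools. The only results quoted are the completeness of equational logic and Dickson's lemma. Two observations make this possible. First, the substitution $c\mapsto yc$ brings the second occurrences of letters on the two sides of an identity into matching positions (Lemma~\ref{L: align}). Second, the long common part of the two sides matters only through the \textit{levels} of at most two letters, and lower levels give stronger identities (Lemma~\ref{L: transfer}). So we never have to decide which member of a series holds in a given variety. The price is that we do not obtain the explicit bases listed in \cite[Corollary~4.18]{GLZ}.

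Several ingredients are borrowed. The four varieties and their defining identities come from~\cite{GLZ}. So do the case distinctions behind Lemmas~\ref{L: swap}, \ref{L: J1} and~\ref{L: J2} and the counting argument in Proposition~\ref{P: NFB}. Levels are a variant, measured inside a suffix, of the depth introduced in \cite[Chapter~3]{GV}. Substituting consecutive blocks of a word for a chain of letters is a device from \cite[Lemma~6.6]{GV} and \cite[Lemma~4.4]{GLZ}. Deriving an identity by adjacent transpositions is the method of critical pairs~\cite{JS,Sapir}, and the use of well-quasi-orders in finite basis problems goes back to Higman~\cite{Higman}.

There are five sections. Section~\ref{sec: prelim} fixes notation and defines the varieties. Section~\ref{sec: P} treats two elementary transformations of words. Section~\ref{sec: HFB} shows that $\mathbf O_1$ and $\mathbf O_2$ are HFB, and Section~\ref{sec: limit} completes the classification.

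\section{Preliminaries}
\label{sec: prelim}

\subsection{Words, identities, and deduction}

All varieties are varieties of monoids. Words, written in bold, may be empty, and a substitution may send a letter to the empty word. We write $|\mathbf u|$ for the length of $\mathbf u$ and $\con(\mathbf u)$ for its set of letters. A letter is \textit{simple} in $\mathbf u$ if it occurs exactly once, and \textit{multiple} if it occurs more often. The subvariety of $\mathbf V$ defined by a set $\Sigma$ of identities is $\mathbf V\Sigma$.

A $\Sigma$-\textit{step} is a passage, in either direction, between words $\mathbf a\phi(\mathbf s)\mathbf b$ and $\mathbf a\phi(\mathbf s')\mathbf b$, where $\mathbf s\approx\mathbf s'$ belongs to $\Sigma$ and $\phi$ is a substitution.

\begin{proposition}[{see \cite[Section~II.14]{BS}}]
\label{P: deduction}
An identity holds in $\var\Sigma$ if and only if finitely many $\Sigma$-steps connect its sides. Hence, if $\var\Sigma$ is FB, then a finite subset of $\Sigma$ defines it.
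\end{proposition}

\begin{lemma}[Dickson~\cite{Dickson}]
\label{L: Dickson}
Every subset $S$ of $\{0,1,2,\dots,\infty\}^r$ has a finite subset $S_0$ such that each tuple in $S$ is componentwise greater than or equal to some tuple in $S_0$.
\end{lemma}

The usual statement omits $\infty$. The form above follows by splitting $S$ according to which coordinates are infinite.

\subsection{Reduced words}

We say that a letter is \textit{opened} at its first occurrence in a word and \textit{closed} at its second. A simple letter is never closed. Keeping only first occurrences in $\mathbf u$ gives the word $\ini(\mathbf u)$, and keeping first and second occurrences gives $\ini_2(\mathbf u)$. The word $\mathbf u$ is \textit{reduced} if $\mathbf u=\ini_2(\mathbf u)$.

Write $\mathbf u\equiv\mathbf v$ if $\ini_2(\mathbf u)=\ini_2(\mathbf v)$. The identity $xsxt\approx xsxtx$ allows one to insert or delete an occurrence of a letter that is already closed, and it does nothing else. Thus $\mathbf P$ satisfies $\mathbf u\approx\mathbf v$ if and only if $\mathbf u\equiv\mathbf v$. All implications between identities below are meant within $\mathbf P$, and the results of substitutions are written up to $\equiv$.

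A \textit{gap} of a reduced word is a maximal factor consisting of second occurrences. Two reduced words are \textit{similar} if they differ only by permutations of letters inside gaps.

Call an identity \textit{normal} if its sides are reduced, have the same letters, and end with the same letter, which is simple in both. Every identity of a non-trivial subvariety of $\mathbf P$ is equivalent to a normal one. Indeed, if the sides had different letters, we would get $x^k\approx1$ for some $k\ge1$, and so $x\approx1$ because $x^2\equiv x^3$. It then suffices to reduce both sides and append a new letter.

\subsection{Four subvarieties of $\mathbf P$}

We use six named identities:
\begin{align*}
\sigma:&\quad xzyt\,xy\,h^2z\approx xzyt\,yx\,h^2z,&
\rho:&\quad xty\,xy\approx xty\,yx,\\
\nu:&\quad xayz\,xy\,h^2zta\approx xayz\,yx\,h^2zta,&
\kappa:&\quad yayta\approx y^2ata,\\
\eta:&\quad xays\,xy\,batb\approx xays\,yx\,batb,&
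\theta:&\quad xsyt\,xy\approx xsyt\,yx.
\end{align*}
Up to the names of letters, $\nu,\kappa,\eta$ are the identities $\nu_1,\kappa_1,\eta_1$ of~\cite{GLZ}. For $n\ge1$ and permutations $\pi,\tau$ of $\{1,\dots,2n\}$, let
\begin{align*}
\mathbf w_n[\pi,\tau]&=\Bigl(\prod_{i=1}^n x_it_i\Bigr)x\Bigl(\prod_{i=1}^{2n}z_i\Bigr)y\Bigl(\prod_{i=n+1}^{2n}t_ix_i\Bigr)t\;xy\,\Bigl(\prod_{i=1}^{2n}x_{i\pi}z_{i\tau}\Bigr),\\
\mathbf z_n[\pi,\tau]&=\Bigl(\prod_{i=1}^{2n}x_it_i\Bigr)x\Bigl(\prod_{i=1}^nz_is_i\Bigr)y\Bigl(\prod_{i=1}^nz_{n+i}\Bigr)\,xy\,\Bigl(\prod_{i=1}^{2n}x_{i\pi}z_{i\tau}\Bigr)t\Bigl(\prod_{i=1}^ns_i\Bigr).
\end{align*}
Replacing the factor $xy$ by $yx$ gives the words $\mathbf w_n'[\pi,\tau]$ and $\mathbf z_n'[\pi,\tau]$. Let $W$ be the set of all identities $\mathbf w_n[\pi,\tau]\approx\mathbf w_n'[\pi,\tau]$, and $Z$ the set of all identities $\mathbf z_n[\pi,\tau]\approx\mathbf z_n'[\pi,\tau]$. The varieties in the main theorem are
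$$
\mathbf O_1=\mathbf P\{\sigma,\rho\},\quad
\mathbf O_2=\mathbf P\{\sigma,\nu\},\quad
\mathbf J_1=\mathbf P(\{\kappa\}\cup W),\quad
\mathbf J_2=\mathbf P(\{\eta\}\cup Z).
$$

\section{Moves and swaps in the variety $\mathbf P$}
\label{sec: P}

\subsection{Moves}

Let $\mathbf a\mathbf w$ be a reduced word ending with a simple letter. Suppose that $y$ is simple in $\mathbf a$ and that $\mathbf w$ begins with a letter not in $\mathbf a$. The passage from $\mathbf a\mathbf w$ to $\ini_2(\mathbf ay\mathbf w)$ is called a \textit{move}. It closes $y$ just before $\mathbf w$ and keeps the order of first occurrences. The move \textit{holds} in a variety if the identity $\mathbf a\mathbf w\approx\mathbf ay\mathbf w$ does.

\begin{lemma}
\label{L: align}
Let $\mathbf u\approx\mathbf v$ be a normal identity of a variety $\mathbf V\subseteq\mathbf P$. By applying to its sides moves that hold in $\mathbf V$, one can obtain a normal identity with the following property:
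\begin{itemize}
\item[$(*)$] if $y$ is opened before $c$ on both sides, then $y$ is closed before $c$ is opened either on both sides or on neither.
\end{itemize}
If $\ini(\mathbf u)=\ini(\mathbf v)$, then the sides of the resulting identity are similar.
\end{lemma}

\begin{proof}
Suppose that $(*)$ fails, say $y$ is closed before $c$ is opened in $\mathbf v$ but not in $\mathbf u$. Write $\mathbf u=\mathbf a\mathbf w$, where $\mathbf w$ begins at the first $c$. Up to $\equiv$, the substitution $c\mapsto yc$ fixes $\mathbf v$ and sends $\mathbf u$ to $\mathbf ay\mathbf w$. So $\mathbf V$ satisfies $\mathbf ay\mathbf w\approx\mathbf v\approx\mathbf u$, and we apply this move to $\mathbf u$. On the side where it is applied, a move increases the number of pairs $(y,c)$ such that $y$ is closed before $c$ is opened. Hence the process stops. The last claim is immediate from $(*)$.
\end{proof}

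\subsection{Swaps}

A \textit{swap} is an identity between reduced words of the form
\begin{equation}
\label{swap}
\mathbf u_0\,x\,\mathbf u_1\,y\,\mathbf u_2\;xy\;\mathbf u_3\approx\mathbf u_0\,x\,\mathbf u_1\,y\,\mathbf u_2\;yx\;\mathbf u_3.
\end{equation}
Its \textit{gap} is the gap in which $x$ and $y$ are closed. Let $L$ and $R$ be the sets of letters opened in $\mathbf u_1$ and in $\mathbf u_2$, respectively. A letter of $L\cup R$ is \textit{long} if it is not closed by the end of the gap. In particular, simple letters of $L\cup R$ are long. The sets $L$, $R$ and their long letters depend only on the pair $\{x,y\}$ and on the similarity class of the word.

If $\mathbf u$ and $\mathbf v$ are similar, call a pair $\{x,y\}$ \textit{inverted} if its letters are closed in opposite orders in $\mathbf u$ and $\mathbf v$. Sorting each gap by adjacent transpositions shows that
\begin{equation}
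\label{sorting}
\text{$\mathbf v$ is obtained from $\mathbf u$ by swaps of inverted pairs.}
\end{equation}
Keeping only three letters shows that
\begin{equation}
\label{get rho}
\text{if $L$ has a simple letter for some inverted pair, then $\mathbf u\approx\mathbf v$ implies $\rho$.}
\end{equation}

\begin{lemma}
\label{L: theta}
The identity $\theta$ implies every swap, in particular $\sigma$ and $\rho$. It follows from each of these identities:
\begin{itemize}
\item[(a)] $yty\approx y^2t$;
\item[(b)] $yth^2y\approx ytyh^2$;
\item[(c)] any normal identity $\mathbf u\approx\mathbf v$ with $\ini(\mathbf u)\ne\ini(\mathbf v)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim is clear. Identity~(a) gives $yth^2y\approx y^2th^2\approx ytyh^2$, which is~(b). Identity~(b) gives $xsytxy\equiv xsytx^2y\approx xsytyx^2\equiv xsytyx$. In~(c), take two letters opened in opposite orders, square them and delete all others. The result is $x^2y^2\approx y^2x^2$, and so $xsytxy\equiv xsytx^2y^2\approx xsyty^2x^2\equiv xsytyx$.
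\end{proof}

If a word $\mathbf b$ contains no simple letter of $\mathbf ay\mathbf by\mathbf c$, then $\kappa$ implies
\begin{equation}
\label{use kappa}
\mathbf ay\mathbf by\mathbf c\equiv\mathbf ay\mathbf by\mathbf c\mathbf b\approx\mathbf ay^2\mathbf b\mathbf c\mathbf b\equiv\mathbf ay^2\mathbf b\mathbf c.
\end{equation}

\begin{lemma}
\label{L: swap}
The swap~\eqref{swap} follows
\begin{itemize}
\item[(i)] from $\sigma$, and also from $W$, if $L$ has no long letter;
\item[(ii)] from $\nu$, and also from $Z$, if $R$ has no long letter and $L$ has no simple letter;
\item[(iii)] from $\rho$, if $R$ has no long letter;
\item[(iv)] from $\kappa$, if $R$ has no simple letter;
\item[(v)] from $\eta$, if $\mathbf u_3=\mathbf p\mathbf q$, where $\mathbf p$ contains no simple letter of the whole word and every letter of $L$ is closed before $\mathbf q$.
\end{itemize}
\end{lemma}

\begin{proof}
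Write $\mathbf u_3=\mathbf g\mathbf w$, where $\mathbf g$ is the rest of the gap. For $\sigma$, $\nu$ and $\eta$, make the substitutions below, multiply by $\mathbf u_0$ on the left and, in the case of $\sigma$, by $\mathbf w$ on the right. We obtain~\eqref{swap} with $\mathbf u_3$ replaced by the word in the last column:
$$
\begin{array}{lll}
\sigma:&(z,t,h)\mapsto(\mathbf u_1,\mathbf u_2,\mathbf g),&\mathbf g^2\mathbf u_1\mathbf w;\\
\nu:&(a,z,h,t)\mapsto(\mathbf u_1,\mathbf u_2,\mathbf g,\mathbf w),&\mathbf g^2\mathbf u_2\mathbf w\mathbf u_1;\\
\eta:&(a,s,b,t)\mapsto(\mathbf u_1,\mathbf u_2,\mathbf p,\mathbf q),&\mathbf p\mathbf u_1\mathbf q\mathbf p.
\end{array}
$$
In each case, the hypothesis ensures that the added letters are already closed.

For $W$ and $Z$, let $n$ be the length of the sides of~\eqref{swap}. Spell out $\mathbf u_0,\mathbf u_1,\mathbf u_2$ with the first three products in $\mathbf w_n[\pi,\tau]$ or $\mathbf z_n[\pi,\tau]$, using one factor for each letter. When a factor has two variables, give a letter occurring in $\mathbf g$ to $x_i$ or $z_i$, and any other letter to $t_i$ or $s_i$. For $Z$, send $t$ to $\mathbf w$; for $W$, multiply by $\mathbf w$ on the right. Fix $x,y$ and send all unused variables to the empty word.

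Each letter of $\mathbf g$ is now the value of exactly one $x_i$ or $z_i$. At least $n$ of the $x_i$ and at least $n$ of the $z_i$ have empty value. So we can choose $\pi,\tau$ such that the value of $x_{j\pi}z_{j\tau}$ is the $j$th letter of $\mathbf g$ for all $j\le|\mathbf g|$. The factors with $j>|\mathbf g|$ add only letters of $\mathbf u_1$ in case~(i), and of $\mathbf u_2$ in case~(ii). These are closed by the end of $\mathbf g$. In case~(ii), the final product of the $s_i$ adds only letters of $\mathbf u_1$, which are multiple. This proves (i), (ii) and~(v).

For~(iii), use induction on $|R|$. Suppose that a letter $z\in R$ is closed in the gap. In any similar word, the set that plays the role of $R$ for a swap of $z$ with a neighbour is contained in $R\setminus\{z\}$. By induction we may therefore bring all such letters $z$ to the beginning of the gap, on both sides of~\eqref{swap}. Now every letter of $\mathbf u_2$ is closed before the displayed $xy$, and $\rho$ gives
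$$
\mathbf u_0x\mathbf u_1y\mathbf u_2xy\equiv\mathbf u_0x\mathbf u_1(y\mathbf u_2)x(y\mathbf u_2)\approx\mathbf u_0x\mathbf u_1(y\mathbf u_2)^2x\equiv\mathbf u_0x\mathbf u_1y\mathbf u_2yx.
$$

For~(iv), apply~\eqref{use kappa} to turn both sides into $\mathbf u_0x\mathbf u_1y^2\mathbf u_2x\mathbf u_3$.
\end{proof}

\section{Hereditarily finitely based subvarieties of $\mathbf P$}
\label{sec: HFB}

\subsection{Levels}

Let $\mathbf w$ be a non-empty suffix of a word $\mathbf a\mathbf w$ that ends with a simple letter. Define suffixes $\mathbf w^{(k)}$ of $\mathbf w$ as follows. The suffix $\mathbf w^{(0)}$ is empty, and $\mathbf w^{(k+1)}$ begins at the first letter that is opened in $\mathbf w$ and is not closed before $\mathbf w^{(k)}$. Such a letter exists, because the last letter qualifies. For $k\ge1$ the first letter of $\mathbf w^{(k)}$ also qualifies, so these suffixes grow weakly and eventually stabilize.

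The \textit{level} of a letter of $\mathbf a\mathbf w$, relative to $\mathbf w$, is the least $k$ such that the letter is not closed before $\mathbf w^{(k)}$. If there is no such $k$, the level is $\infty$. Thus simple letters have level $0$, and letters closed in $\mathbf a$ have level $\infty$. By definition,
\begin{equation}
\label{first of level}
\text{$\mathbf w^{(k+1)}$ begins at the first letter opened in $\mathbf w$ whose level is at most $k$.}
\end{equation}
Each $\mathbf w^{(k)}$ with $k\ge1$ begins at a first occurrence lying in $\mathbf w$. Hence levels do not change if we permute letters inside gaps, or shift the boundary between $\mathbf a$ and $\mathbf w$ across second occurrences. If some letters of $\mathbf a$ are deleted from the whole word, the remaining letters keep their levels.

A \textit{head} is one of the following seven pairs $(\mathbf p,\mathbf p')$, up to renaming letters:
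$$
(y,\,y^2),\qquad(ye,\,yey),\qquad(xaybxy,\,xaybyx),\qquad(b^ie^j,\,e^jb^i)\ \text{ with }i,j\in\{1,2\}.
$$
A \textit{basic identity} with head $(\mathbf p,\mathbf p')$ is an identity $\mathbf p\mathbf t\approx\mathbf p'\mathbf t'$ in which $\mathbf p\mathbf t$ and $\mathbf p\mathbf t'$ are similar reduced words ending with a simple letter, and $\mathbf t$ begins with a letter not in $\mathbf p$. For a letter $z$ of $\mathbf p\mathbf t$, let $\ell(z)$ be its level relative to $\mathbf t$. The \textit{type} of the identity is the tuple of the values $\ell(z)$ for the letters $z$ that are simple in $\mathbf p$. It has at most two entries.

\begin{lemma}
\label{L: transfer}
Let $\mathbf p\mathbf t\approx\mathbf p'\mathbf t'$ be a basic identity and $\phi$ a substitution defined on $\con(\mathbf p)$. Let $\mathbf u_0\phi(\mathbf p)\mathbf w$ be a word ending with a simple letter, with $\mathbf w$ non-empty. Suppose that, for each letter $z$ simple in $\mathbf p$, all letters of $\phi(z)$ have level at least $\ell(z)$ relative to $\mathbf w$. Then $\mathbf p\mathbf t\approx\mathbf p'\mathbf t'$ implies
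$$
\mathbf u_0\phi(\mathbf p)\mathbf w\approx\mathbf u_0\phi(\mathbf p')\mathbf w.
$$
\end{lemma}

\begin{proof}
Choose $m\ge1$ such that both $\mathbf w^{(k)}$ and $\mathbf t^{(k)}$ are constant for $k\ge m$. Write
$$
\mathbf w=\mathbf d_\infty\mathbf d_m\cdots\mathbf d_1,\qquad\text{where }\mathbf w^{(k)}=\mathbf d_k\cdots\mathbf d_1\text{ for }1\le k\le m.
$$
Let $c_k$ be the first letter of $\mathbf t^{(k)}$, and $c_\infty$ the first letter of $\mathbf t$. The letters $c_\infty,c_m,\dots,c_1$ are opened in $\mathbf t$ in this order, possibly with coincidences. Extend $\phi$ by sending each letter $c$ opened in $\mathbf t$ to the product, in the same order, of those $\mathbf d_k$ for which $c_k=c$. The images of the first occurrences in $\mathbf t$ then spell out $\mathbf w$. We claim that the images of the second occurrences add only closed letters, so that
$$
\mathbf u_0\phi(\mathbf p\mathbf t)\equiv\mathbf u_0\phi(\mathbf p)\mathbf w.
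$$

Let $z$ be closed in $\mathbf t$, and put $j=\ell(z)\in\{1,\dots,m,\infty\}$. The second $z$ comes after the first $c_j$. So its image comes after $\mathbf u_0\phi(\mathbf p)$ and after the blocks $\mathbf d_k$ with $k\ge j$. By that point every letter of level at least $j$ is closed. It therefore suffices to show that all letters of $\phi(z)$ have level at least $j$.

If $z$ occurs in $\mathbf p$, this is the hypothesis. Otherwise $\phi(z)$ is a product of blocks $\mathbf d_k$ with $c_k=z$. If $k$ is finite, then $j\le k-1$ by~\eqref{first of level}. A letter of $\mathbf d_k$ is either opened in $\mathbf d_k$ or closed by the end of $\mathbf d_k$. Its level is at least $k-1$, by~\eqref{first of level} in the first case and by definition in the second. For the same reasons, all letters of $\mathbf d_\infty$ have level $\infty$. The claim follows.

The second occurrences in $\mathbf t'$ lie in the same gaps as those in $\mathbf t$, and each letter occurs in $\mathbf p'$ at least as often as in $\mathbf p$. So the same argument gives $\mathbf u_0\phi(\mathbf p'\mathbf t')\equiv\mathbf u_0\phi(\mathbf p')\mathbf w$.
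\end{proof}

\subsection{The varieties $\mathbf O_1$ and $\mathbf O_2$}

\begin{proposition}
\label{P: HFB}
The varieties $\mathbf O_1$ and $\mathbf O_2$ are HFB.
\end{proposition}

\begin{proof}
Let $\mathbf V$ be a non-trivial subvariety of $\mathbf O_1$ or $\mathbf O_2$. By Lemma~\ref{L: Dickson}, there is a finite set $\Sigma$ of basic identities of $\mathbf V$ with the following property: for every basic identity of $\mathbf V$, some member of $\Sigma$ has the same head and a componentwise smaller or equal type. Add to $\Sigma$ those of $\sigma,\rho,\nu$ that hold in $\mathbf V$, and put $\mathbf U=\mathbf P\Sigma$. Then $\mathbf U$ is FB and contains $\mathbf V$.

Lowering the type only weakens the hypothesis of Lemma~\ref{L: transfer}. Hence \textit{every identity that this lemma derives from a basic identity of $\mathbf V$ holds in $\mathbf U$}. We show in three steps that all normal identities of $\mathbf V$ hold in $\mathbf U$, so that $\mathbf V=\mathbf U$.

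\smallskip
\textit{Step }1: every move that holds in $\mathbf V$ holds in $\mathbf U$.
Let the move be $\mathbf a\mathbf w\approx\mathbf ay\mathbf w$ with $\mathbf a=\mathbf a_0y\mathbf a_1$, and take levels relative to $\mathbf w$.

If some letter of $\mathbf a_1$ is simple in $\mathbf a$, choose such a letter $e$ of least level. Deleting all letters of $\mathbf a$ except $y$ and $e$ gives a basic identity $ye\mathbf t\approx yey\mathbf t$ of $\mathbf V$. Lemma~\ref{L: transfer}, with $(y,e)\mapsto(y,\mathbf a_1)$, yields the move.

Otherwise all letters of $\mathbf a_1$ are closed in $\mathbf a$ and have level $\infty$. Deleting all letters of $\mathbf a$ except $y$ gives a basic identity $y\mathbf t\approx y^2\mathbf t$ of $\mathbf V$. The lemma, with $y\mapsto y\mathbf a_1$, yields $\mathbf a\mathbf w\approx\mathbf a_0(y\mathbf a_1)^2\mathbf w\equiv\mathbf ay\mathbf w$.

\smallskip
\textit{Step }2: every normal identity $\mathbf u\approx\mathbf v$ of $\mathbf V$ with $\ini(\mathbf u)=\ini(\mathbf v)$ holds in $\mathbf U$.
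By Lemma~\ref{L: align} and Step~1, we may assume that $\mathbf u$ and $\mathbf v$ are similar. By~\eqref{sorting}, it suffices to derive a swap~\eqref{swap} of an inverted pair in a word similar to $\mathbf u$.

If $L$ has no long letter, use $\sigma$ and Lemma~\ref{L: swap}(i). Suppose that $R$ has no long letter. If $\mathbf V$ satisfies $\rho$, use Lemma~\ref{L: swap}(iii). If it does not, then it satisfies $\nu$, and $L$ has no simple letter by~\eqref{get rho}; so Lemma~\ref{L: swap}(ii) applies.

In the remaining case, choose long letters $a\in L$ and $b\in R$ of least levels relative to $\mathbf u_3$. A letter of $\mathbf u_1$ or $\mathbf u_2$ that is not long is closed by the end of the gap and has level $\infty$. So $a$ and $b$ have the least levels among all letters of $\mathbf u_1$ and $\mathbf u_2$, respectively. Delete from $\mathbf u\approx\mathbf v$ all letters opened before the gap except $x,a,y,b$. Up to interchanging the sides, this gives a basic identity $xaybxy\,\mathbf t\approx xaybyx\,\mathbf t'$ of $\mathbf V$, in which $a$ and $b$ keep their levels. Lemma~\ref{L: transfer}, with $x,y$ fixed and $(a,b)\mapsto(\mathbf u_1,\mathbf u_2)$, yields the swap.

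\smallskip
\textit{Step }3: every normal identity $\mathbf u\approx\mathbf v$ of $\mathbf V$ holds in $\mathbf U$.
We use downward induction on the length of the longest common suffix of $\ini(\mathbf u)$ and $\ini(\mathbf v)$, with Step~2 as the base. So let $\ini(\mathbf u)\ne\ini(\mathbf v)$. Then $\mathbf V$ satisfies $\theta$ by Lemma~\ref{L: theta}. Write $\mathbf u=\mathbf a\mathbf w$ and $\mathbf v=\mathbf a'\mathbf w'$, where $\mathbf w$ and $\mathbf w'$ begin where the first letter of that common suffix is opened. By Lemma~\ref{L: align} and Step~1, we may assume~$(*)$. Then the same letters are closed in $\mathbf a$ and in $\mathbf a'$, and $\mathbf a\mathbf w'$ is similar to $\mathbf a\mathbf w$.

Let $b$ be the last letter opened in $\mathbf a'$. It is not the last letter opened in $\mathbf a$. Suppose that $b$ is closed in $\mathbf a'$, and let $\hat{\mathbf u},\hat{\mathbf v}$ be the reduced images of $\mathbf u,\mathbf v$ under $b\mapsto b^2$. Then $\hat{\mathbf v}$ is similar to $\mathbf v$, so $\theta$ shows that $\mathbf V$ satisfies $\mathbf u\approx\mathbf v\approx\hat{\mathbf v}\approx\hat{\mathbf u}$. By Step~2, the identities $\mathbf u\approx\hat{\mathbf u}$ and $\mathbf v\approx\hat{\mathbf v}$ hold in $\mathbf U$, and we replace $\mathbf u,\mathbf v$ by $\hat{\mathbf u},\hat{\mathbf v}$.

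In either case, all occurrences of $b$ in $\mathbf a$, and all those in $\mathbf a'$, now form a single factor $b^i$ with $i\in\{1,2\}$. Write $\mathbf a=\mathbf a_0b^i\mathbf a_1$. If some letter of $\mathbf a_1$ is simple in $\mathbf a$, choose such a letter $e$ of least level relative to $\mathbf w$, and put $j=1$. Otherwise choose any letter $e$ opened in $\mathbf a_1$, and put $j=2$. The letter $e$ is opened after $b$ in $\mathbf u$ and before $b$ in $\mathbf v$. Substituting $e^j$ for $e$ and deleting all letters of $\mathbf a$ except $b$ and $e$, we get a basic identity $b^ie^j\mathbf t\approx e^jb^i\mathbf t'$ of $\mathbf V$. By Lemma~\ref{L: transfer}, with $(b,e)\mapsto(b,\mathbf a_1)$, the variety $\mathbf U$ satisfies
$$
\mathbf u\equiv\mathbf a_0b^i\mathbf a_1^j\mathbf w\approx\mathbf a_0\mathbf a_1^jb^i\mathbf w\equiv\mathbf a_0\mathbf a_1b^i\mathbf w.
$$
Since $\mathbf V\subseteq\mathbf U$, the normal identity $\mathbf a_0\mathbf a_1b^i\mathbf w\approx\mathbf v$ holds in $\mathbf V$. For this identity the common suffix is longer, as it now includes $b$. So it holds in $\mathbf U$ by induction.
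\end{proof}

\section{Limit subvarieties of $\mathbf P$}
\label{sec: limit}

\subsection{Varieties that exclude $\mathbf J_1$ or $\mathbf J_2$}

\begin{lemma}
\label{L: J1}
If a variety $\mathbf V\subseteq\mathbf P$ violates $\sigma$, then $\mathbf J_1\subseteq\mathbf V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L: theta}, the variety $\mathbf V$ violates $\theta$. We first show that each move $\mathbf a\mathbf w\approx\mathbf ay\mathbf w$ that holds in $\mathbf V$ holds in $\mathbf J_1$. Suppose that a simple letter $t$ stands between the first two occurrences of $y$ in $\mathbf a\mathbf wy$, and consider the identity $\mathbf a\mathbf wy\approx\mathbf ay\mathbf wy$. If $t$ lies in $\mathbf w$, keeping only $y$ and $t$ gives $yty\approx y^2t$. If $t$ lies in $\mathbf a$, keep $y$ and $t$, send the first letter of $\mathbf w$ to $h^2$, and delete the rest; this gives $yth^2y\approx ytyh^2$. Both identities imply $\theta$, so no such $t$ exists. As $\mathbf w$ ends with a simple letter, $y$ is closed in $\mathbf w$ and no simple letter separates its occurrences. Now~\eqref{use kappa} turns both sides of the move into the same word.

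Let $\mathbf u\approx\mathbf v$ be a normal identity of $\mathbf V$; we show that it holds in $\mathbf J_1$. By Lemma~\ref{L: theta}, $\ini(\mathbf u)=\ini(\mathbf v)$. By Lemma~\ref{L: align} and the previous paragraph, we may assume that $\mathbf u$ and $\mathbf v$ are similar. Consider an inverted pair $\{x,y\}$, and let $c$ be the first letter after its gap. Suppose that $L$ has a long letter $z$ and $R$ has a simple letter $t$. Keep $x,y,z,t$, send $c$ to $h^2z$, and delete the rest. This turns $\mathbf u\approx\mathbf v$ into $\sigma$, a contradiction. So the swaps of every inverted pair hold in $\mathbf J_1$ by part (i) or~(iv) of Lemma~\ref{L: swap}, and~\eqref{sorting} finishes the proof.
\end{proof}

\begin{lemma}
\label{L: J2}
If a variety $\mathbf V\subseteq\mathbf P$ violates both $\rho$ and $\nu$, then $\mathbf J_2\subseteq\mathbf V$.
\end{lemma}

\begin{proof}
No move $\mathbf a\mathbf w\approx\mathbf ay\mathbf w$ holds in $\mathbf V$. Indeed, keeping $y$, sending the first letter of $\mathbf w$ to $x^2y$ and deleting the rest gives $yx^2y\approx y^2x^2$. This implies $\rho$, since $xtyxy\equiv xtyx^2y\approx xty^2x^2\equiv xtyyx$. By Lemmas~\ref{L: theta} and~\ref{L: align}, the sides of every normal identity $\mathbf u\approx\mathbf v$ of $\mathbf V$ are therefore similar.

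Consider an inverted pair $\{x,y\}$. By~\eqref{get rho}, $L$ has no simple letter. Let $c$ be the first letter after the gap and $t$ the first simple letter after the gap; possibly $c=t$. Suppose that $R$ has a long letter $z$ and that some $a\in L$ is closed after $t$. Take the substitution that keeps $x,y,a,z,t$ and deletes the rest, and modify it by putting $h^2z$ in front of the image of $c$. It turns $\mathbf u\approx\mathbf v$ into $\nu$, a contradiction. So the swaps of every inverted pair hold in $\mathbf J_2$ by part (ii) or~(v) of Lemma~\ref{L: swap}. By~\eqref{sorting}, $\mathbf J_2$ satisfies $\mathbf u\approx\mathbf v$.
\end{proof}

\subsection{The varieties $\mathbf J_1$ and $\mathbf J_2$}

\begin{proposition}
\label{P: NFB}
The varieties $\mathbf J_1$ and $\mathbf J_2$ are NFB.
\end{proposition}

\begin{proof}
Fix $i\in\{1,2\}$ and a finite subset $\Delta$ of the defining system of $\mathbf J_i$. Choose $n\ge1$ so that $n>2k+2$ whenever $\mathbf w_k[\pi,\tau]$ or $\mathbf z_k[\pi,\tau]$ appears in $\Delta$. Put
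\begin{align*}
\mathbf v_1&=a_1\cdots a_n\,e\cdot p\,b_1\cdots b_n\,q\,f\cdot pq\,a_1b_1\cdots a_nb_n,\\
\mathbf v_2&=a_1\cdots a_n\,e\cdot p\,d\,q\,b_1\cdots b_n\cdot pq\,a_1b_1\cdots a_nb_n\cdot fd.
\end{align*}
Let $\mathbf v_i'$ be obtained from $\mathbf v_i$ by replacing the factor $pq$ with $qp$. By Lemma~\ref{L: swap}(i),(ii), $\mathbf J_i$ satisfies $\mathbf v_i\approx\mathbf v_i'$. By Proposition~\ref{P: deduction}, it suffices to show that a $\Delta$-step from a word $\mathbf m\equiv\mathbf v_i$ always leads to a word $\mathbf m'\equiv\mathbf v_i$. This is clear for the identity $xsxt\approx xsxtx$.

Suppose that the step uses $\kappa$, so that $i=1$. It interchanges factors $\phi(yay)$ and $\phi(y^2a)$, which do not contain the simple letter $f$. But $f$ separates the two occurrences of each multiple letter of $\mathbf v_1$. So every letter of $\phi(y)$ has already occurred before the factor, the second copy of $\phi(y)$ consists of closed letters, and $\mathbf m'\equiv\mathbf m$.

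Every other identity in $\Delta$ has the form~\eqref{swap}, with all letters of $\mathbf u_1$ multiple. Thus
$$
\{\mathbf m,\mathbf m'\}=\{\mathbf s\,\phi(xy)\,\mathbf r,\ \mathbf s\,\phi(yx)\,\mathbf r\},
$$
where $\mathbf s$ ends with $\phi(\mathbf u_0x\mathbf u_1y\mathbf u_2)$. No letter is opened in the middle factor, so $\ini_2(\mathbf m')$ is similar to $\mathbf v_i$. The letters of an inverted pair are closed in the middle factor, so each occurs just once in $\mathbf s$. One of them must be opened in the copy of $\phi(x)$ in $\mathbf s$, and the other in the copy of $\phi(y)$. All letters opened between them lie in $\phi(x\mathbf u_1y)$ and are therefore multiple.

Since $e$ is simple, no $a_j$ forms an inverted pair with $p$, $q$ or any $b_l$. This fixes the order in the gap $pq\,a_1b_1\cdots a_nb_n$, apart from the order of $p$ and $q$. So if $\mathbf m'\not\equiv\mathbf v_i$, then $\mathbf m'\equiv\mathbf v_i'$, with $p$ opened in $\phi(x)$ and $q$ opened in $\phi(y)$. We derive a contradiction by looking at the word $\mathbf s\,\phi(xy)\,\mathbf r$.

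\smallskip
\textit{Case }1: the step uses $\eta$, so that $i=2$.
The letter $d$ is opened in $\phi(xay)$. Hence it is closed by the end of the factor $\phi(xyba)$ that follows $\mathbf s$. The simple letter $f$ stands after the second $p$ and before the second $d$, so it lies in this factor. This is impossible, because $x,y,b,a$ are multiple in $\eta$.

\smallskip
\textit{Case }2: the step uses a member of $W$ or $Z$ with index $k$.
The letters $b_1,\dots,b_n$ are opened in $\phi(xz_1\cdots z_{2k}y)$ if $i=1$, and in $\phi(yz_{k+1}\cdots z_{2k})$ if $i=2$. Since $n>2k+2$, the image $\phi(z)$ of one of these variables contains the first occurrences of some $b_j$ and $b_{j+1}$. There is no $a_{j+1}$ between them, because $a_{j+1}$ is opened before $b_1$ and closed after $\mathbf s$.

Now $\mathbf s$ is followed by the image of $xy\prod_l x_{l\pi}z_{l\tau}$. This is a product of distinct variables, including $z$, each of whose images already appears in $\mathbf s$. As $b_j$ and $b_{j+1}$ occur only once in $\mathbf s$, no image in this product other than $\phi(z)$ contains them. So both are closed in the second copy of $\phi(z)$, with no $a_{j+1}$ between them. This contradicts the form of $\mathbf v_i$ and $\mathbf v_i'$.
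\end{proof}

\subsection{The classification}

\begin{theorem}[{Gusev, Li and Zhang \cite[Theorem~5.11]{GLZ}}]
\label{T: main}
For a variety $\mathbf V\subseteq\mathbf P$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\mathbf V$ is HFB;
\item[(ii)] $\mathbf V$ is contained in $\mathbf O_1$ or in $\mathbf O_2$;
\item[(iii)] $\mathbf V$ contains neither $\mathbf J_1$ nor $\mathbf J_2$.
\end{itemize}
The limit subvarieties of $\mathbf P$ are exactly the two varieties $\mathbf J_1$ and $\mathbf J_2$.
\end{theorem}

\begin{proof}
Proposition~\ref{P: HFB} shows that (ii) implies~(i), and Proposition~\ref{P: NFB} shows that (i) implies~(iii). If (iii) holds, then by Lemmas~\ref{L: J1} and~\ref{L: J2} the variety $\mathbf V$ satisfies $\sigma$ and one of $\rho,\nu$. This is~(ii).

By Lemma~\ref{L: swap}(iv),(v), $\mathbf J_1$ satisfies $\rho$ and $\mathbf J_2$ satisfies $\sigma$. If one of these varieties were contained in the other, it would lie in $\mathbf O_1$ and be FB. So they are incomparable. Every proper subvariety of either of them therefore satisfies~(iii) and is FB, which makes both of them limit varieties. Conversely, a limit subvariety of $\mathbf P$ fails~(i), so it contains $\mathbf J_1$ or $\mathbf J_2$, and by minimality it equals that variety.
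\end{proof}

\end{document}
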